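\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{onerule}{Rule}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{One Non-Slender Shape Can Lock a Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connelly, Demaine, Demaine, Fekete, Langerman, Mitchell, Rib\'o, and Rote proved that an open chain of hinged planar shapes cannot lock if every shape is a \emph{slender adornment}. They showed that slenderness is also necessary among isosceles triangles. We strengthen their theorem to a characterization. Let $A$ be any shape that meets the line through its two hinges only in the segment between them. If $A$ is not slender, then there is a locked open chain consisting of a \emph{single} copy of $A$ and at most $23$ line segments. The shape need not be convex, polygonal, or smooth, and its departure from slenderness may be arbitrarily small. Among such shapes, therefore, the slender adornments form the largest universally foldable family that contains the line segments.
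\end{abstract}

\section{Introduction}

We study which rigid planar shapes can be hinged into a chain without any risk that the chain \emph{locks}, that is, has two states that no collision-free motion connects. For line segments the answer is the carpenter's rule theorem: an open chain never locks, because it can be straightened by an \emph{expansive} motion, one in which no two of its points approach each other \cite{CDR03,Str05}. The theorem is fragile. A tree with just one vertex of degree three can lock \cite{CDR02}.

Connelly et al.\ \cite{CDD10} set out to classify the families of shapes that are \emph{universally foldable}, meaning that no open chain built from them locks. They regard each shape as an adornment on its \emph{base}, the segment joining its hinges. They call it \emph{slender} if the distance to each hinge varies monotonically along each side of the shape. Their main theorem says that slender adornments never collide during an expansive motion of the bases, so the slender adornments are universally foldable. Abbott, Demaine, and Gassend \cite{ADG09} extended this to self-touching chains of strictly slender adornments.

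Is slenderness the right condition, or only the condition under which expansive motions happen to work? The evidence so far has come from triangles. For every apex angle below $90^\circ$, there is a locked chain of nine isosceles triangles \cite[Section~6]{CDD10}. That construction uses both the straight sides of the triangles and the presence of many of them. It says nothing about a half-disk with a slight bulge, or even about one nearly right triangle in a chain of segments. To our knowledge, no general converse was known.

We prove the converse for all \emph{proper} adornments, those that meet the line of their base only in the base. Every slender adornment is proper, and so is every convex polygon hinged at two vertices and every strictly convex shape. Theorem~\ref{thm:main} shows that one copy of any proper non-slender adornment, together with at most $23$ segments, forms a locked chain. Hence the hypothesis of the main theorem of \cite{CDD10} is necessary as well as sufficient, even when motions that are not expansive are allowed (Corollary~\ref{cor:iff}).

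The difficulty is that a shape that is barely non-slender obstructs very little. We amplify the obstruction by putting the shape in the middle of a nearly straight cable. A finger touches the shape where slenderness fails, and keeps the cable from straightening. The rest of the chain winds around the cable in a spiral that behaves like a closed quadrilateral. The quadrilateral cannot move without pulling the ends of the cable apart, and the spiral cannot unwind until the quadrilateral has moved.

\paragraph{Earlier ideas.}
We borrow three tools. The way coincident bars are held together by acute angles is that of Rules~1 and~2 in \cite{CDD10}. The passage from a rigid self-touching configuration to a locked perturbation is due to Connelly, Demaine, and Rote \cite[Theorem~8.1]{CDR02}. The analysis of the cable is a prestress argument in the sense of Connelly and Whiteley \cite{CW96}. We prove the versions that we need, since our shapes need not be polygons. The idea of making an open chain imitate a closed frame also appears, in three dimensions, in \cite{GLO04}.

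\paragraph{Outline.}
Section~\ref{sec:adorn} fixes the model and finds a place where a finger can touch a non-slender adornment. Section~\ref{sec:chain} builds a self-touching chain around it. Section~\ref{sec:lock} proves that this chain is rigid and that its perturbations are locked. Section~\ref{sec:conclusion} lists what remains open.

\section{Non-Slender Adornments}\label{sec:adorn}

\subsection{Adorned Chains}

We follow the model of \cite{CDD10}. An \emph{adornment} is a compact, simply connected set $A$ in the plane, together with a segment $xy\subseteq A$, the \emph{base}, that joins two boundary points, the \emph{hinges}. We take $A$ to be the union of its base and the closure of its interior. This covers Jordan regions and also bare segments, which we call \emph{bars}. The two boundary arcs from $x$ to $y$ are the \emph{sides}. The adornment is \emph{slender} if the distances to $x$ and to $y$ are both weakly monotone along each side. It is \emph{proper} if the line $\ell$ through $x$ and $y$ satisfies $A\cap\ell=xy$.

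An open chain is a sequence of adornments joined at their hinges. The bases form a polygonal chain, the \emph{core}. A configuration is \emph{valid} if the core is simple and no adornment contains an interior point of another. A \emph{motion} is a continuous path of valid configurations. A chain is \emph{locked} if two of its valid configurations are not connected by a motion.

\begin{theorem}[{\cite[Section~4]{CDD10}}]\label{thm:old}
Slender adornments that do not overlap initially do not overlap at any time during a continuous expansive motion of the core. Consequently, an open chain of slender adornments is not locked.
\end{theorem}

\subsection{Contacts}

Choose coordinates with $x=(0,0)$ and $y=(1,0)$. Call a point \emph{clear} if the closed vertical ray going up from it is disjoint from $A$. A \emph{contact} consists of points $p$ and $V$ strictly above $\ell$, a point $P$, a number $r>0$, and a unit vector $n=(n_1,n_2)$, of one of the following two kinds. The point $V$ will be the tip of the finger.

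\begin{description}
\item[Side contact.] The point $p$ belongs to $A$. The point $V$ lies directly below $p$ and is a limit of clear points strictly to its right. We put $P=p$, $r=1$, and $n=(1,0)$.
\item[Tip contact.] The set $A$ lies in the strip $[0,1]\times\mathbb R$ and contains the open disk with center $P$ and radius $r$. The point $V=p=P+rn$ is a limit of clear points. Both $n_1$ and $n_2$ are positive, and the line $Pp$ passes strictly above $x$.
\end{description}

In both cases the \emph{normal line} is the line through $P$ with direction $n$.

\begin{proposition}\label{prop:contact}
A proper adornment that is not slender has a contact, possibly after reflection in $\ell$, in the perpendicular bisector of the base, or in both.
\end{proposition}

\begin{proof}
For $t\in\mathbb R$ let $f(t)=\max(\{0\}\cup\{h:(t,h)\in A\})$. Define $\bar f$ in the same way for the mirror image of $A$ in $\ell$. Both functions are upper semicontinuous and have bounded support.

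Suppose that one of them is discontinuous. After reflections, there are a sequence $t_k\to t$ with $t_k>t$, and a number $h>0$, such that $f(t_k)<h<f(t)$. The points $(t_k,h)$ are clear, so $p=(t,f(t))$ and $V=(t,h)$ give a side contact.

Now suppose that both are continuous. They vanish outside $[0,1]$: otherwise we could follow the graph away from the base to its first zero, and obtain a point of $A\cap\ell$ outside the base. The graphs of $f$ and $-\bar f$ over $[0,1]$ lie in $A$, and $A$ is simply connected. So $A$ is exactly the region between these graphs, and they are its sides. Because $A$ is not slender, we may assume after reflections that
\[
\rho(t)=t^2+f(t)^2
\]
satisfies $\rho(s)>\rho(s_1)$ for some $0\le s<s_1\le1$.

Let $s'$ be the first point after $s$ at which $\rho$ equals $(\rho(s)+\rho(s_1))/2$. On $[s,s']$ we have $\rho(t)>\rho(s_1)\ge s_1^2>t^2$, and hence $f>0$. Choose $s''>s'$ with $f>0$ on $[s,s'']$. For small $\lambda>0$, the function $\rho(t)+\lambda/(s''-t)$ is smaller at $s'$ than at $s$, and it tends to infinity at $s''$. It therefore attains its minimum $m$ over $[s,s'')$ at an interior point $t_0$. Near $t_0$,
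\[
f(t)\ \ge\ \varphi(t):=\Bigl(m-\frac{\lambda}{s''-t}-t^2\Bigr)^{1/2},
\]
with equality at $t_0$. The function $\varphi$ is smooth and positive there, and $t_0+\varphi(t_0)\varphi'(t_0)<0$. In particular $\varphi'(t_0)<0$.

Put $p=(t_0,f(t_0))$. A small disk tangent to the graph of $\varphi$ from below at $p$ lies in $A$. Its outward normal $n$ at $p$ is a positive multiple of $(-\varphi'(t_0),1)$. The normal line meets the vertical axis at height $\varphi(t_0)+t_0/\varphi'(t_0)>0$. All points directly above $p$ are clear, so this is a tip contact.
\end{proof}

\section{A Self-Touching Chain}\label{sec:chain}

Fix a proper adornment $A$ with a contact. We choose the cable first, then a frame around it, and finally a chain that traces both. Figure~\ref{fig:frame} shows the plan.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\coordinate (T) at (2.2,5);    \coordinate (W) at (-1.2,-4);
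\coordinate (C) at (0.85,0.5); \coordinate (M) at (-0.1,-2.3);
\coordinate (x) at (1.4,0.2);  \coordinate (y) at (2.9,0.2);
\coordinate (R) at (7,-1.6);   \coordinate (Q) at (4.4,-0.64);
\coordinate (V) at (2.2,1.47); \coordinate (N) at (2.35,3.1);
\filldraw[fill=gray!30] (x)--(1.9,1.9)--(y)--cycle;
\draw (T)--(W)--(Q)--(R)--cycle;
\draw (W)--(M)--(Q); \draw (W)--(C);
\draw (V)--(T)--(N)--(R);
\draw[very thick] (C)--(x)--(y)--(R);
\foreach \z in {T,W,C,M,x,y,R,Q,V,N} \fill (\z) circle (1.5pt);
\node[above] at (T) {$T$};  \node[below] at (W) {$W$};
\node[above] at (0.95,0.5) {$C$}; \node[above] at (0.1,-2.25) {$M$};
\node[below] at (x) {$x$};  \node[below] at (y) {$y$};
\node[right] at (R) {$R$};  \node[below] at (Q) {$Q$};
\node[right] at (V) {$V$};  \node[above right] at (N) {$N$};
\node at (2.05,0.7) {$A$};
\end{tikzpicture}
\caption{The cable (bold) and the frame, drawn schematically. In the construction, $C$ and $M$ lie on $TW$, and $N$ lies on $TV$. The cable is nearly straight, and $T$, $M$, $W$ are so far away that $\angle MQR$ is acute.}
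\label{fig:frame}
\end{figure}

\subsection{The Cable}

The cable will leave $x$ slightly above $\ell$ and leave $y$ slightly below $\ell$. The shape may prevent this by being tangent to $\ell$, so we first choose anchors $x'$ and $y'$.

Call $x$ \emph{blocked} if interior points of $A$ are seen from $x$ at arbitrarily small angles above the leftward direction. In that case let $x'$ be a point of $\ell$ to the left of $x$ with $\|x'-x\|>\operatorname{diam}A$. Otherwise let $x'=x$; then $A$ misses an open infinite cone at $x$ just above the leftward direction. Define when $y$ is blocked, and the anchor $y'$, in the same way, using angles below the rightward direction. With a tip contact, neither hinge is blocked.

Choose $d>0$ so that $A$ and $x'$ lie strictly to the right of the vertical line through $(-d,0)$, and so that the normal line passes strictly above $(-d,0)$. Any large $d$ works for a side contact, and any small $d$ works for a tip contact. Choose $b>d$ so that $A$, $x'$, $y'$, and $V$ lie in the open disk $B$ of radius $b$ about $x$.

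Let $\eta>0$ be small. The ray from $x'$ with direction $u_1=(-\cos\eta,\sin\eta)$ meets the normal line at a point $O$ with abscissa less than $-d$. The direction from $O$ to $y'$ is $u_2=(\cos\eta',-\sin\eta')$, where $0<\eta'<\eta$. Define
\[
C=x'+L_1u_1 \text{ with abscissa } -d,\qquad
R=y'+L_2u_2 \text{ with abscissa } 3b .
\]
The lengths $L_1$ and $L_2$ stay bounded as $\eta\to0$. The \emph{cable} is the path $C\,x'\,x\,y\,y'\,R$.

The lines $Cx'$ and $y'R$ and the normal line all pass through $O$. Thus tension in the cable can balance a push at the contact. When $\eta$ is small the tension is large, and this holds $A$ still.

\begin{lemma}\label{lem:taut}
The following holds for all sufficiently small $\eta$. Let $g$ be an orientation-preserving isometry, and write $\delta(z)=g(z)-z$. If
\[
\|g(x')-C\|\le L_1,\qquad \|g(y')-R\|\le L_2,\qquad
\ip{\delta(P)}{n}\le\|\delta(P)\|^2/r,
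\]
then $g$ is the identity.
\end{lemma}

\begin{proof}
Write $n=(\cos\theta,\sin\theta)$ with $0\le\theta<90^\circ$. Then $n=\omega_1u_1+\omega_2u_2$, where
\[
\omega_1=\frac{\sin(\theta+\eta')}{\sin(\eta-\eta')},\qquad
\omega_2=\frac{\sin(\theta+\eta)}{\sin(\eta-\eta')}.
\]
Both coefficients tend to $+\infty$ as $\eta\to0$. This is clear if $\theta>0$. If $\theta=0$, the law of sines gives $\omega_1=\|O-x'\|/\|y'-x'\|$ and $\omega_2=\|O-y'\|/\|y'-x'\|$, and $O$ recedes to infinity.

Let $g$ have rotation angle $\psi$. If $z$ lies on the line through $O$ with unit direction $u$, then
\[
\ip{\delta(z)}{u}=\ip{\delta(O)}{u}-(1-\cos\psi)\ip{z-O}{u}.
\]
Apply this to $x'$, $y'$, and $P$. Since $\omega_1u_1+\omega_2u_2-n=0$, the terms involving $O$ cancel, and we obtain
\[
\omega_1\ip{\delta(x')}{u_1}+\omega_2\ip{\delta(y')}{u_2}-\ip{\delta(P)}{n}
=-(1-\cos\psi)\bigl(\omega_2\ip{y'-x'}{u_2}-\ip{P-x'}{n}\bigr).
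\]
For small $\eta$ the last factor is positive, so the right side is at most $0$.

Squaring the first two hypotheses gives $\ip{\delta(x')}{u_1}\ge\|\delta(x')\|^2/(2L_1)$ and $\ip{\delta(y')}{u_2}\ge\|\delta(y')\|^2/(2L_2)$. Hence
\[
\frac{\omega_1}{2L_1}\|\delta(x')\|^2+\frac{\omega_2}{2L_2}\|\delta(y')\|^2
\le\frac{\|\delta(P)\|^2}{r}.
\]
In complex notation $\delta$ is affine, so $\delta(P)=(1-\zeta)\delta(x')+\zeta\delta(y')$ with $\zeta=(P-x')/(y'-x')$. The right side is therefore at most $K(\|\delta(x')\|^2+\|\delta(y')\|^2)$, where $K$ depends on neither $\eta$ nor $g$. Once both $\omega_i/(2L_i)$ exceed $K$, we get $\delta(x')=\delta(y')=0$.
\end{proof}

We now fix $\eta<1/10$ (in radians) so small that Lemma~\ref{lem:taut} holds, that $C$ is lower than $V$, and that at each unblocked hinge the cable leaves inside the open cone missed by $A$.

\subsection{The Frame}

The point $C$ lies below the line $Oy'$, so the line $CR$ runs below the line $y'R$ to the left of $R$. We choose five more points in turn.

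\begin{enumerate}
\item Let $Q$ have abscissa $2b$ and lie strictly between these two lines. The line $QR$ passes above $C$ and descends to the right at an angle $\eta_Q\in(0,\eta)$.

\item Let $T$ lie directly above $V$, at a height greater than $4b$. Call the line $TC$ the \emph{wall}. Take $T$ so high that $A$ and $x'$ lie strictly to the right of the wall, and that the wall makes an angle $\gamma<\eta_Q$ with the vertical. The line $QR$ meets the wall at a point $I$ strictly between $T$ and $C$.

\item Let $M$ and $W$ lie on the wall, in the order $T,I,C,M,W$, with $\angle MQR<90^\circ$. This is possible because $\angle MQR$ tends to $90^\circ+\gamma-\eta_Q$ as $M$ moves down the wall.

\item Let $N$ be the point of the segment $TV$ at height $4b$.
\end{enumerate}

The point $Q$ lies on the segment $IR$, so $TWQR$ is a simple quadrilateral with its reflex vertex at $Q$. Its interior angles at $T$, $W$, and $R$ sum to $\angle WQR$, which is less than $\angle MQR$. Consequently
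\begin{equation}\label{eq:acute}
\angle QRT,\quad \angle RTW,\quad \angle TWQ,\quad \angle MQR,\quad \angle VTR
\quad\text{are all acute and nonzero.}
\end{equation}

The \emph{skeleton} consists of the cable and the edges
\[
RT,\ TW,\ WQ,\ QR,\ WM,\ MQ,\ WC,\ TV,\ TN,\ NR.
\]
It has no crossings, for the following reasons. The cable lies on or to the right of the wall, on or below the line $y'R$, and lower than $V$. Apart from $R$, the edges $NR$ and $TR$ lie above the line $y'R$, while $MQ$, $WQ$, and $QR$ lie below both that line and $\ell$. The edges $MQ$ and $WQ$ go down from $Q$ within an angle $\eta$ of the vertical, so they miss $B$. The edges $QR$, $TN$, $NR$, and $TR$ miss $B$ as well.

Thus the only degeneracies are the overlaps along the wall and along the \emph{finger} $TV$, and the places where the finger touches $A$.

\subsection{The Chain}

Our chain has the hinges
\begin{equation}\label{eq:chain}
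Q_0\,R_0\,T_0\,W_0\ \ Q_1\,R_1\,T_1\,W_1\,M\ \ Q_2\,R_2\,T_2\,W_2\ \
C\,x'\,x\,y\,y'\ \ R_3\,T_3\,V\,T_4\,N\ \ R_4\,T_5,
\end{equation}
in this order. We omit $x'$ if $x'=x$, and $y'$ if $y'=y$. The link $xy$ is $A$, and all other links are bars. There are $21$ bars, plus one for each blocked hinge. Let $X$ be the self-touching configuration in which each subscripted hinge sits at the point with the same letter.

The \emph{wedge} at a hinge is the closed convex angle between its two bars. The following conditions record how the layers of $X$ are nested. They concern configurations near $X$. The words ``left'' and ``right'' refer to closed half-planes, and $p$, the disk, and $\ell$ move with $A$.

\begin{enumerate}
\item[(S1)] The wedge at $R_0$ contains $R_1,\dots,R_4$. The wedge at $T_0$ contains $T_1,T_2,T_3,T_5$. The wedge at $W_0$ contains $W_1,W_2$. The wedge at $Q_2$ contains $Q_0,Q_1$. The wedge at $T_3$ contains $T_4$.
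\item[(S2)] $C$ is right of $T_0W_0$, $M$ is right of $W_2C$, and $N$ is right of $T_3V$.
\item[(S3)] For a side contact, $p$ is left of $T_3V$. For a tip contact, $V$ is not in the open disk.
\item[(S4)] If $x$ is blocked, then $x'$ is not above $\ell$. If $y$ is blocked, then $y'$ is not below $\ell$.
\end{enumerate}

\begin{lemma}\label{lem:perturb}
Arbitrarily close to $X$ there are valid configurations of chains \eqref{eq:chain}, with the same $A$ and slightly different bar lengths, that satisfy \textup{(S1)--(S4)}. For a side contact, $p$ can be taken strictly left of $T_3V$.
\end{lemma}

\begin{proof}
We keep $A$, $x'$, and $y'$ fixed. First replace $V$ by a nearby clear point, strictly to the right of $p$ for a side contact, and shift $T$ horizontally so that it stays above $V$. Then move $C$ just to the right of $TW$, move $M$ just to the right of the new $WC$, and move $N$ just to the right of $TV$. The skeleton is now a plane straight-line graph that meets $A$ only in the base. The edges at its four branch vertices occur in these angular orders:
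\[
R:\ Q,y',N,T;\qquad T:\ R,N,V,W;\qquad W:\ T,C,M,Q;\qquad Q:\ M,W,R.
\]

Choose unit vectors $a_R$, $a_T$, $a'_T$, $a_W$, $a_Q$ pointing strictly into the angles $NRT$, $NTR$, $VTN$, $TWC$, $WQR$, respectively. For small $\mu>0$ put
\begin{gather*}
R_i=R+i\mu a_R,\qquad W_i=W+i\mu a_W,\qquad Q_i=Q-i\mu a_Q,\\
T_i=T+i\mu a_T\quad(i\ne4),\qquad T_4=T_3+\mu a'_T .
\end{gather*}
Successive copies of $RT$, of $TW$, and of $QR$ are shifted to the same side at both ends, so they are disjoint. The two copies of $TV$ share only $V$.

Copies of different edges could meet only near a common vertex. Magnify a neighborhood of a branch vertex by $1/\mu$ and let $\mu\to0$, so that the bars become rays. In each of the lists
\[
R_0,\dots,R_4;\qquad W_0,W_1,W_2;\qquad Q_2,Q_1,Q_0;\qquad T_0,\dots,T_3,
\]
the rays from each hinge lie in the interior of the wedge at the preceding hinge. The rays from $T_4$ and from $T_5$ lie in the interior of the wedge at $T_3$, on opposite sides of the ray from $T_3$ in the direction of $N$.

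Hence the core is simple and (S1) holds for small $\mu$. The bars still meet $A$ only at $x$ and $y$, and (S2)--(S4) carry over from the perturbed skeleton.
\end{proof}

\section{Non-Slender Adornments Can Lock}\label{sec:lock}

A \emph{placement} is a configuration, not necessarily valid, that has the bar lengths of $X$, satisfies (S1)--(S4), and has $R_0=R$ and $T_0=T$. A star denotes the position of a hinge in a placement, and unstarred letters denote positions in $X$. We will show that $X$ is an isolated placement.

\subsection{A Simplifying Rule}

The following statement combines Rules~1 and~2 of \cite{CDD10}.

\begin{onerule}\label{rule}
Let $\|E-F\|=\|E'-F'\|=L$ and $\phi<90^\circ$. Suppose that $E'=E$ or $\angle E'EF\le\phi$, and that $F'=F$ or $\angle F'FE\le\phi$. If $S=\|E'-E\|+\|F'-F\|$ is less than $2L\cos\phi$, then $E'=E$ and $F'=F$.
\end{onerule}

\begin{proof}
Expanding the square of $F'-E'=(F-E)+(F'-F)-(E'-E)$ gives $L^2\le L^2-2LS\cos\phi+S^2$. Hence $S=0$.
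\end{proof}

\begin{lemma}\label{lem:glue}
In every placement sufficiently close to $X$, hinges with the same letter coincide, and $N^*=N$.
\end{lemma}

\begin{proof}
By \eqref{eq:acute}, the five wedges in (S1) are uniformly acute near $X$. We apply Rule~\ref{rule} in four steps.
\begin{enumerate}
\item Compare $R_1T_1$, $R_2T_2$, $R_3T_3$, and $R_4T_5$ with $R_0T_0$. This puts every $R_i$ at $R$, and every $T_i$ other than $T_4$ at $T$.
\item Compare $R_0Q_0$ and $R_1Q_1$ with $R_2Q_2$. This identifies the $Q_i$.
\item Compare $T_1W_1$ and $T_2W_2$ with $T_0W_0$. This identifies the $W_i$.
\item Compare $VT_4$ with $VT_3$. This puts $T_4$ at $T$.
\end{enumerate}
Finally, $N^*$ is near $N$ and has the same distances as $N$ from $T$ and from $R$. Since $N$ is not on the line $TR$, we have $N^*=N$.
\end{proof}

\subsection{The Frame Can Only Pull}

We may now speak of $Q^*$ and $W^*$ without subscripts.

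\begin{lemma}\label{lem:frame}
In every placement sufficiently close to $X$, either $Q$, $W$, $M$, and $C$ are all unmoved, or
\[
C^*\ne C\quad\text{and}\quad\ip{C^*-C}{u_1}\ge\tfrac12\|C^*-C\|.
\]
\end{lemma}

\begin{proof}
Suppose that a sequence of counterexamples converges to $X$. Normalize the vector of displacements of $Q,W,M,C$ to unit length, and pass to a convergent subsequence. The limit is a nonzero assignment of velocities to these four points. To first order, it preserves the lengths of $RQ$, $TW$, $QW$, $QM$, $WM$, and $WC$, and it satisfies the first two conditions of (S2).

The triangle $QWM$ is nondegenerate, so its velocities extend to an infinitesimal rigid motion of the plane. The component of such a motion along a line is constant on that line. It vanishes along $RQ$ and along $TW$, so their intersection $I$ is at rest.

Let $e$ be the unit normal of the wall that points left. The velocities of $W$, $M$, and $C$ are all multiples of $e$. Write those of $W$ and $C$ as $we$ and $ce$. Parametrize the wall by the distance $s$ from $T$, so that $0<s_I<s_C<s_M<s_W$. At parameter $s$, the bar $TW$ has velocity $(ws/s_W)e$, and the rigid motion of the triangle has velocity $\bigl(w(s-s_I)/(s_W-s_I)\bigr)e$.

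Since $C$ stays right of $TW$, we have $c\le ws_C/s_W$. Next, the leftward velocity of the bar $WC$ minus that of the triangle is an affine function of $s$. It vanishes at $s_W$, and it is nonnegative at $s_M$ because $M$ stays right of $WC$. It is therefore nonnegative at $s_C$. Together these give
\[
w\,\frac{s_C-s_I}{s_W-s_I}\ \le\ c\ \le\ w\,\frac{s_C}{s_W}.
\]
The fraction on the left is positive and strictly smaller than the fraction on the right. Thus $w\ge0$. If $w=0$, then $c=0$ and the triangle is at rest, so all four velocities vanish, which is impossible. Hence $w>0$ and $c>0$.

Along the subsequence, then, $C^*\neq C$ eventually, and the direction of $C^*-C$ tends to $e$. But $\ip{e}{u_1}=\cos(\eta-\gamma)>1/2$, a contradiction.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:rigid}
Some neighborhood of $X$ contains no placement other than $X$.
\end{lemma}

\begin{proof}
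Take a placement close to $X$. Let $g$ be the isometry that carries $A$ to its new position, and let $\delta(z)=g(z)-z$. We verify the hypotheses of Lemma~\ref{lem:taut}.

\emph{The anchors.} We claim that
\begin{equation}\label{eq:anchor}
\|g(x')-C^*\|\le L_1,\qquad \|g(y')-R\|\le L_2,
\end{equation}
where equality requires $x'^*=g(x')$ and $y'^*=g(y')$, respectively. At an unblocked hinge there is nothing to prove. If $x$ is blocked, then $x'^*$ and $g(x')$ lie on a common circle about $g(x)$. The point $g(x')$ is on $g(\ell)$, the point $x'^*$ is on or below it by (S4), and $C^*$ is strictly above it. So $g(x')$ is strictly closer to $C^*$ than $x'^*$ is, unless the two coincide. The argument at $y$ is the same.

\emph{The left end.} We have
\[
\|g(x')-C\|^2=\|g(x')-C^*\|^2+2\ip{g(x')-C^*}{C^*-C}+\|C^*-C\|^2 .
\]
The vector $g(x')-C^*$ is close to $-L_1u_1$. By Lemma~\ref{lem:frame}, the last two terms have a negative sum unless $C^*=C$. Hence
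\begin{equation}\label{eq:left}
\|g(x')-C\|\le L_1,\quad\text{strictly if } C^*\ne C.
\end{equation}

\emph{The finger.} The tip $V^*$ lies on the circle about $T$ through $V$. Since $N^*=N$ is right of $TV^*$, the finger is either unmoved or has swung to the left. We claim that
\begin{equation}\label{eq:finger}
\ip{\delta(P)}{n}\le\|\delta(P)\|^2/r,\quad\text{strictly if } V^*\ne V.
\end{equation}
For a side contact, $g(p)$ is lower than $T$ and left of $TV^*$. So $\ip{\delta(p)}{n}\le0$, strictly if $V^*\ne V$.

For a tip contact, put $\sigma=V^*-V$. Then $\ip{\sigma}{n}=-n_1\|\sigma\|+O(\|\sigma\|^2)$. Condition (S3) says that $\|rn+\sigma-\delta(P)\|\ge r$. Squaring gives
\[
\ip{\delta(P)}{n}\le\ip{\sigma}{n}+\frac{\|\sigma-\delta(P)\|^2}{2r}
\le\Bigl(\ip{\sigma}{n}+\frac{\|\sigma\|^2}{r}\Bigr)+\frac{\|\delta(P)\|^2}{r}.
\]
Because $n_1>0$, the term in parentheses is negative for small $\sigma\neq0$. This proves \eqref{eq:finger}.

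By Lemma~\ref{lem:taut}, $g$ is the identity. Then \eqref{eq:left} and \eqref{eq:finger} are equalities, so $C^*=C$ and $V^*=V$. Now \eqref{eq:anchor} holds with equality, so $x'$ and $y'$ are unmoved. Lemmas~\ref{lem:glue} and~\ref{lem:frame} account for all the other hinges.
\end{proof}

\subsection{Locked Chains}

\begin{theorem}\label{thm:main}
Let $A$ be a proper adornment that is not slender. Then some open chain consisting of one copy of $A$ and at most $23$ bars has a valid configuration from which it cannot be straightened. In particular, this chain is locked.
\end{theorem}

\begin{proof}
Reflecting a whole chain does not affect the conclusion, so by Proposition~\ref{prop:contact} we may assume that $A$ has a contact. Construct $X$ as in Section~\ref{sec:chain}, and let $X^k\to X$ be valid configurations given by Lemma~\ref{lem:perturb}. Normalize all motions so that $R_0$ and the direction of $R_0T_0$ stay fixed. Measure the distance between configurations by the largest distance between corresponding hinges.

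Choose $\varepsilon>0$ so small that $X$ is the only placement within distance $\varepsilon$ of $X$, and that the following hold for all configurations within that distance:
\begin{itemize}
\item the core is not straight;
\item the wedges in (S1) are acute and nondegenerate, and the hinges listed for each wedge are closer to its apex than the lengths of its two bars;
\item each point named in (S2), and $p$ in the case of a side contact, projects into the interior of the corresponding bar.
\end{itemize}

Consider a motion that starts at $X^k$ and stays within $\varepsilon$ of $X$. It preserves (S1) and (S2), because a hinge could violate them only by first touching a bar that is not incident to it. It preserves (S4), because the bar at a blocked hinge is longer than the diameter of $A$ and would have to sweep over an interior point of $A$. For a tip contact it preserves (S3), because $V$ cannot enter the interior of $A$.

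For a side contact, $p$ lies off the base and is therefore a limit of interior points of $A$. Choose an interior point $p_k$, within $1/k$ of $p$, that is strictly left of $T_3V$ in $X^k$. It can never touch that bar, so for large $k$ it stays on the left.

Suppose that for infinitely many $k$ some motion from $X^k$ reaches distance $\varepsilon$ from $X$. Stop each such motion the first time it does so. A subsequence of the final configurations converges. The limit has the bar lengths of $X$, has $R_0=R$ and $T_0=T$, and satisfies the closed conditions (S1)--(S4). It is thus a placement at distance exactly $\varepsilon$ from $X$, a contradiction.

So for large $k$, every motion from $X^k$ stays within $\varepsilon$ of $X$, and the core never becomes straight. The straight configuration is valid because $A$ is proper. Hence the chain is locked.
\end{proof}

\begin{corollary}\label{cor:iff}
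For a proper adornment $A$, the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $A$ is slender.
\item[\textup{(b)}] In every open chain of one copy of $A$ and bars, no continuous expansive motion of the core from a valid configuration creates an overlap.
\item[\textup{(c)}] No open chain of one copy of $A$ and bars is locked.
\item[\textup{(d)}] No open chain of one copy of $A$ and at most $23$ bars is locked.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:old} shows that (a) implies (b). Every simple open polygonal chain can be straightened by an expansive motion \cite{CDR03}, so (b) implies (c). Clearly (c) implies (d), and (d) implies (a) by Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:family}
A family of proper adornments that contains all line segments is universally foldable if and only if all of its members are slender.
\end{corollary}

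\begin{proof}
Combine Theorems~\ref{thm:old} and~\ref{thm:main}.
\end{proof}

For a convex polygon hinged at two vertices, neither hinge is blocked, so $21$ bars suffice. For example, one triangle can lock a chain of bars exactly when the angle opposite its base is acute. One square hinged at adjacent corners can also do so.

When neither hinge is blocked, all the pieces can be given positive area. Replace each bar of $X^k$ by a sufficiently thin rhombus with that bar as its long diagonal. These rhombi are slender, $X^k$ remains valid, and no new motions arise. Laying the two halves of the chain along the rays $xC$ and $yR$ gives a second valid configuration, which cannot be reached from $X^k$.

\section{Conclusion}\label{sec:conclusion}

For proper adornments, slenderness is exactly the condition under which a shape can be added safely to every chain of segments. Three questions remain.

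First, our proof does not cover adornments that meet the line of their base outside the base. Some hypothesis is needed there. If a shape surrounds each hinge except for a thin curved horn, then no bar can be attached to it, and it locks nothing although it is not slender. We do not know whether such inaccessible hinges are the only exception.

Second, Corollary~\ref{cor:family} concerns families that contain the segments. Chains made only of copies of one shape pose a different problem. Our theorem does not imply the results on chains of isosceles triangles in \cite{CDD10}, and it does not decide whether the chains of squares proposed there are locked.

Finally, we do not know the least number of bars that suffices in Theorem~\ref{thm:main}.

\end{document}
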